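# Grassmannian manifolds: The extent of the multi-dimensional consistency of the TED equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The TED equation is known to be multi-dimensionally consistent on the tangent bundle of an affine manifold. We determine all backgrounds and all lower-order terms for which this property holds. Consistency is equivalent to the vanishing of the torsion of an almost Grassmannian structure, together with a normal form for the lower-order terms. On every such background, each local analytic solution of constant rank is the stationary value of a contour integral of one generating function. On the tangent bundle of a Finsler manifold, the natural TED system is consistent precisely when the flag curvature is constant, and it then retains its Kählerian interpretation.

## 1 Introduction

Multi-dimensional consistency, a basic criterion of integrability for lattice equations [1, 2], has been established for few partial differential equations. One of them is the general heavenly equation [3]. It is a reduction of the TED equation
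$$\varepsilon^{iklm}\Theta_{x^iy^k}\Theta_{x^ly^m}=0\tag{1.1}$$
of Konopelchenko and Schief [4], which has the same property. In $n+n$ variables, the copies of (1.1) and of its Pfaffian analogues of higher degree take the form
$$\omega^{r+1}=0,\qquad \omega=\Theta_{x^iy^k}\,dx^i\wedge dx^k,\tag{1.2}$$
with $r=1$ corresponding to (1.1). Schief, Hertrich-Jeromin and Konopelchenko [5] showed that (1.2) is naturally defined on the tangent bundle of an affine manifold, where it constrains the horizontal part of a Kähler form. Their construction uses the flatness of the connection throughout.

Here, we show that flatness is not needed, and we find the exact condition which replaces it. We substitute an arbitrary frame for $\partial_{x^i},\partial_{y^i}$ and add to $\omega$ an arbitrary nonlinear function of the position, $\Theta$ and $d\Theta$. The results are local and hold for every $r$.

1. For $n\ge 2r+3$, the system is consistent if and only if the frame is torsion-free and $\omega$ is point equivalent to an explicit normal form. The general solution then depends on $n-2r$ functions of $n+2r+1$ variables (Theorem 1).
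2. All analytic solutions of constant rank on these backgrounds are given by one formula (Theorem 2).
3. On a tangent bundle, the natural system is consistent exactly for Finsler metrics of constant flag curvature or, in the case of affine connections, for projectively flat connections with symmetric Ricci tensor (Theorem 3). The setting of [5] is the case of zero curvature.

Several ingredients have precedents. The flat consistency proof in [4] rests on two divergence identities which we generalise. The linear operator in the normal form is Baston's operator [6, 7], twisted by a line bundle, and its construction in §2.3 is a Čech version of the Penrose transform. In the quaternionic real form, its Pfaffian is Alesker's Monge–Ampère operator [8]. On tangent bundles, the linear case $r=0$, supplemented by homogeneity, is Rapcsák's system, whose formal integrability is studied in [9, 10].

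Bogdanov and Konopelchenko [11] obtained solutions of the flat single equation ($n=2r+2$) by $\bar\partial$-dressing, with $\Theta$ given by an action-type integral. The idea of patching symplectic fibres goes back to Penrose [12], and related actions occur in [13]. To our knowledge, the consistency on curved backgrounds for $r\geq1$, the classification and the completeness of the solution formula are new.

## 2 Grassmannian manifolds

### 2.1 Systems of TED type

Let $\tilde M$ be a manifold of dimension $2n$, $n\ge3$, with a local frame $X_{iA}$, where $i=1,\dots,n$ and $A=0,1$. The frame defines an almost Grassmannian structure $T\tilde M\cong E\otimes\mathbb R^2$. We denote by $e_i$ and $e^i$ dual bases of $E$ and $E^*$. A *form* is an element of $\Lambda E^*$ with variable coefficients, and the operators
$$d_A=e^i\wedge X_{iA}$$
act on these coefficients. For a covector $\zeta$, we write $\zeta_A=\zeta(X_{iA})e^i$. In particular, we set $\xi_A=\xi_{lA}e^l=d_A\Theta$.

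A *system of TED type* is given by
$$\mathcal S_r:\quad \operatorname{rank}\omega=2r,\qquad \omega=d_0d_1\Theta+B(p,\Theta,\xi_0,\xi_1),\tag{2.1}$$
where $p\in\tilde M$ and $B$ is any smooth two-form-valued function. The choice $X_{i0}=\partial_{x^i}$, $X_{i1}=\partial_{y^i}$, $B=0$ yields (1.2). A solution of $\omega^{r+1}=0$ has locally constant rank on a dense open set, so it is natural to treat each rank separately.

Put $\kappa=n-2r$. Near a 2-jet which satisfies (2.1), we order the basis so that the block $(\omega_{\alpha\beta})_{\alpha,\beta>\kappa}$ is invertible. For $a\le\kappa$, there are unique vectors $v_a=e_a+v_a^\alpha e_\alpha$ with $\omega(v_a,e_\beta)=0$ for all $\beta>\kappa$. Then $\mathcal S_r$ consists of the $\binom\kappa2$ equations
$$H_{ab}:=\omega(v_a,v_b)=0,\tag{2.2}$$
and the $v_a$ span $\mathcal K=\ker\omega$. Any derivative $\partial v_a$ is a combination of the $e_\alpha$, so that
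$$\partial H_{ab}=(\partial\omega)(v_a,v_b).\tag{2.3}$$
Hence, the symbol of (2.2) is $\zeta\mapsto(\zeta_0\wedge\zeta_1)|_{\mathcal K}$.

We call $\mathcal S_r$ *consistent* if every 2-jet satisfying (2.2) extends to a 3-jet which also satisfies the first derivatives of (2.2). We say that it is *in involution* if, near each such 2-jet, it can be solved for leading derivatives so as to become passive in the sense of Riquier and Janet [14]. The second property implies the first.

### 2.2 Torsion. Lax differentials

We shall twice use the following fact about two-forms $T^l$:
$$\eta\wedge\eta_lT^l=0\ \text{ for all }\eta=\eta_le^l\quad\Longrightarrow\quad T^l=m\wedge e^l\ \text{ for some one-form } m.\tag{2.4}$$
Indeed, $\eta=e^l$ gives $T^l=m^l\wedge e^l$ (no summation), and polarisation gives $(m^l-m^k)\wedge e^k\wedge e^l=0$. Thus the $e^j$-component of $m^l$ is the same for all $l\ne j$, and these common values define $m$.

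We now introduce a homogeneous spectral parameter $h=(h^0,h^1)$, with $\mu=h^1/h^0$. Forms may depend on $h$, with homogeneity (*weight*) $w$ and degree $q$. The commutators of the frame define two-forms $c^{lB}$, quadratic in $h$, by
$$(h^Ad_A)^2=c^{lB}X_{lB},\qquad\text{and we set}\quad T^l=h^0c^{l1}-h^1c^{l0}.$$
The trace-free part of $T^l$ is the torsion of the almost Grassmannian structure [7]. Accordingly, the structure is *torsion-free* if
$$T^l=m\wedge e^l\tag{2.5}$$
for a one-form $m$, necessarily cubic in $h$. This holds, for instance, on every para-hypercomplex manifold [15], and it does not imply local flatness.

A *differential* is an odd derivation $D$ such that, for functions $f$ on $\tilde M$,
$$Df=h^Ad_Af,\qquad Dh^B=\Gamma^B,\qquad De^l=\sigma^l,\qquad D^2f=0.$$
Here, the one-forms $\Gamma^B$ are quadratic and the two-forms $\sigma^l$ are linear in $h$. The last condition reads
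$$\Gamma^B\wedge e^l+h^B\sigma^l=-c^{lB}.\tag{2.6}$$
It implies (2.5) with $m=h^1\Gamma^0-h^0\Gamma^1$. Conversely, any cubic $m$ may be written in this way, and (2.6) then determines $\sigma^l$. Hence, differentials exist if and only if the torsion vanishes.

From $D^3f=0$, we obtain $D^2(h^Ae^l)=0$. Therefore $(h^1D^2h^0-h^0D^2h^1)\wedge e^l=0$ for all $l$. Since $n\ge3$, it follows that $D^2h^A=\Phi h^A$ and $D^2e^l=-\Phi\wedge e^l$ for a two-form $\Phi=\Phi_{AB}h^Ah^B$ with $\Phi_{AB}=\Phi_{BA}$. Thus
$$D^2=(w-q)\,\Phi\wedge{}.\tag{2.7}$$
For any one-form $a=a_Ah^A$, the change
$$D\to D+(w-q)\,a\wedge{}\tag{2.8}$$
produces another differential, and $\Phi\to\Phi+Da$.

We call $D$ a *Lax differential* if $\Phi=0$. In this case, the vector fields
$$\hat X_i=h^AX_{iA}+\Gamma^B_i\,\partial_{h^B},\qquad \Gamma^B=\Gamma^B_ie^i,\tag{2.9}$$
span an integrable distribution, and $D$ is the exterior derivative along its leaves.

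Every torsion-free structure admits a Lax differential. To see this, fix a volume form on $\tilde M$ and let
$$\nu=h^Ae^i\operatorname{div}X_{iA}+\partial_{h^B}\Gamma^B+\partial_{e^l}\sigma^l$$
be the graded divergence of $D$. The standard identity $\operatorname{div}D^2=D(\operatorname{div}D)$ for odd derivations [16], combined with (2.7), gives $(n+2)\Phi=D\nu$. Hence, $a=-\nu/(n+2)$ removes $\Phi$.

### 2.3 The operator $\Delta$

A form which is a Laurent polynomial in $h$ is termed *inner* if it is regular at $h^1=0$ and *outer* if it is regular at $h^0=0$. Both properties are preserved by $D$. A form of weight $-1$ is uniquely the sum of an inner and an outer form. Accordingly,
$$D\Big(\frac{\Theta}{h^0h^1}\Big)=\alpha+\tilde\alpha,\qquad \alpha=\frac{\xi_1}{h^0}+O(\Theta),\tag{2.10}$$
with $\alpha$ inner and $\tilde\alpha$ outer. Here, $O(\Theta)$ stands for terms proportional to $\Theta$ itself. We define
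$$\Delta\Theta=D\alpha|_{h^1=0}.$$
This operator is linear and differs from $d_0d_1$ by terms of order at most one. Under (2.8), $\alpha\to\alpha-2\Theta a_1/h^0$, and hence
$$\Delta\Theta\to\Delta\Theta+2a_1\wedge\xi_0-2a_0\wedge\xi_1+O(\Theta).\tag{2.11}$$

By (2.7), $D\alpha+D\tilde\alpha=-2\Theta\Phi/(h^0h^1)$. Comparison of the positive powers of $\mu$ shows that $D\alpha=\Delta\Theta-2\mu\Theta\Phi_{11}$. A second application of $D$ gives $D\Delta\Theta=-2\Phi\wedge\alpha+2D(\mu\Theta\Phi_{11})$, that is,
$$D\Delta\Theta=-2(h^0\Phi_{00}+2h^1\Phi_{01})\wedge\xi_1+2h^1\Phi_{11}\wedge\xi_0+O(\Theta).\tag{2.12}$$
For a Lax differential, these relations reduce to
$$\Delta\Theta=D\alpha=-D\tilde\alpha,\qquad D\Delta\Theta=0.\tag{2.13}$$

## 3 Multi-dimensional consistency

### 3.1 Involution. The Cauchy problem

Let $D$ be a Lax differential, let $\kappa\ge2$, and suppose that
$$\omega=\Delta\Theta+C,\qquad DC=0,\tag{3.1}$$
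where the two-form $C$ depends on $p$ only. Then $D\omega=0$ identically. The difference $D\omega-h^Ad_A\omega$ equals $\omega_{ik}\sigma^i\wedge e^k$, which vanishes on $\mathcal K$. By (2.3), every 3-jet with $H=0$ therefore obeys
$$\sum_{\mathrm{cyclic}\ a,b,c}v_a^iX_{iA}H_{bc}=0,\qquad A=0,1.\tag{3.2}$$
We show that these $2\binom\kappa3$ identities account for all compatibility conditions.

Choose coordinates $t^1,\dots,t^{\kappa-1}$ and $s^1,\dots,s^{n+2r+1}$ on $\tilde M$, and let $\mathcal T$ be the span of the $dt^j$. We call the submanifold $t=0$ *non-characteristic* at a 2-jet if the symbol
$$S^2\mathcal T\to\Lambda^2\mathcal K^*,\qquad \zeta^2\mapsto(\zeta_0\wedge\zeta_1)|_{\mathcal K}\tag{3.3}$$
is an isomorphism. Both spaces have dimension $\binom\kappa2$.

Such coordinates exist. Take a basis $\epsilon^a$ of $\mathcal K^*$ and arrange that $(dt^j)_0$ and $(dt^j)_1$ restrict to $\epsilon^j$ and $\epsilon^{j+1}$. For $\zeta=\tau_jdt^j$, the components of the symbol are $\tau_a\tau_{b-1}-\tau_{a-1}\tau_b$, where $a<b$ and $\tau_0=\tau_\kappa=0$. By induction on $a$, they span all quadratic forms in $\tau$.

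In non-characteristic coordinates, (2.2) is locally equivalent to
$$\Theta_{t^it^j}=f_{ij},\tag{3.4}$$
where the $f_{ij}$ contain no second derivative $\Theta_{tt}$. This system is orthonomic if derivatives are ranked first by their order and then by the number of $t$-differentiations.

To prove passivity, consider the map
$$\mathcal T\otimes\Lambda^2\mathcal K^*\to\Lambda^3\mathcal K^*\oplus\Lambda^3\mathcal K^*,\qquad \zeta\otimes\beta\mapsto(\zeta_0\wedge\beta,\ \zeta_1\wedge\beta)|_{\mathcal K}.\tag{3.5}$$
Suppose that $\varphi^0,\varphi^1\in\Lambda^3\mathcal K$ annihilate its image, so that $\varphi^0(\zeta_0,u,u')+\varphi^1(\zeta_1,u,u')=0$ for all $\zeta\in\mathcal T$ and $u,u'\in\mathcal K^*$. The choice $u=\zeta_0$ and the surjectivity of (3.3) give $\varphi^1=0$. The choice $u=\zeta_1$ gives $\varphi^0=0$. Hence, (3.5) is onto, and its kernel has dimension
$$(\kappa-1)\binom\kappa2-2\binom\kappa3=\binom{\kappa+1}3=\dim S^3\mathcal T.$$
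The kernel contains the copy of $S^3\mathcal T$ spanned by the tensors $\zeta\otimes(\zeta_0\wedge\zeta_1)$, and so coincides with it.

Any 2-jet with $H=0$ extends to a 3-jet with $\partial_sH=0$, because the $s$-derivatives of (3.4) merely determine the derivatives $\Theta_{tts}$. By (3.2), the tensor $dt^j\otimes\partial_{t^j}H$ then lies in the kernel of (3.5). It can therefore be made zero by a unique choice of the derivatives $\Theta_{ttt}$, and this choice does not affect $\partial_sH$. Thus all conditions $\partial_{t^l}f_{ij}=\partial_{t^j}f_{il}$ hold modulo the system, and (3.4) is passive.

Riquier's theorem [14] states that an analytic passive orthonomic system, ranked as above, has a unique analytic solution for analytic initial values of its parametric derivatives. Here, these initial values amount to $\Theta$ and $\Theta_{t^j}$ on $t=0$. In particular, the case $r=0$ provides a solution of $\Delta\Theta_0+C=0$. In the analytic category, $C$ may therefore be removed by a shift of $\Theta$.

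### 3.2 The converse

We now start from an arbitrary system (2.1) which is consistent for one value of $r$ with $\kappa\ge3$. The operators $\mathcal C_{AB}=\frac12(d_Ad_B+d_Bd_A)$ are of first order, and
$$\mathcal O:=h^Ad_A\omega=h^0\mathcal C_{00}d_1\Theta+h^1(2\mathcal C_{01}d_1\Theta-d_0\mathcal C_{11}\Theta)+h^Ad_AB.\tag{3.6}$$
Thus $\mathcal O$ depends only on the 2-jet of $\Theta$ and is affine in the second derivatives. Consistency and (2.3) imply that $\mathcal O|_{\mathcal K}=0$ at every 2-jet of rank $2r$.

Take a 2-jet with $\omega=0$ and any three vectors in $E$. Since $\kappa\ge3$, there is a two-form $\beta$ of rank $2r$ whose kernel contains these vectors. The given jet is a limit of jets with $\omega=\varepsilon\beta$ as $\varepsilon\to0$. By continuity,
$$\mathcal O=0\quad\text{whenever}\quad\omega=0.\tag{3.7}$$
Jets with $\omega=0$ exist above every 1-jet. Moreover, $\omega$ is unchanged if we add $\zeta^2$ to the Hessian of $\Theta$, where $\zeta_A=\chi_A\eta$. The resulting increment of $\mathcal O$ must therefore vanish for all $\chi$ and $\eta$.

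**The torsion.** For $\chi=(-h^1,h^0)$, the last term of (3.6) contributes nothing since $h^A\chi_A=0$. The other terms contribute $\eta\wedge\eta_lT^l$. By (2.4), the torsion vanishes.

We may now choose a differential $D$ and write $\omega=\Delta\Theta+B$ with a new $B$. Since $D\omega-\mathcal O$ is linear in $\omega$, property (3.7) also holds for $D\omega$.

**The dependence on first derivatives.** By (2.12), $D\Delta\Theta$ contains no second derivatives. The increment of $D\omega$ is therefore
$$(h^A\chi_A)\ \eta\wedge\chi_B\eta_l\,\frac{\partial B}{\partial\xi_{lB}},$$
and (2.4) gives $\partial B/\partial\xi_{lA}=b^A\wedge e^l$ for certain one-forms $b^A$.

Set $u^{A,mB}=\partial b^A/\partial\xi_{mB}$. Equality of mixed derivatives reads $u^{A,mB}\wedge e^l=u^{B,lA}\wedge e^m$. Multiplication by $e^m$ shows that $u^{A,mB}=\gamma_m^{AB}e^m$ (no summation). It follows that $\gamma_m^{AB}=-\gamma_l^{BA}$ for $l\ne m$. As $n\ge3$, the matrix $\gamma_m^{AB}$ is independent of $m$ and skew-symmetric. The symmetry of the second derivatives of $b^A$ then shows that it is also independent of $\xi$. Consequently,
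$$B=\gamma\,\xi_0\wedge\xi_1+b^A\wedge\xi_A+C,\tag{3.8}$$
where $\gamma$, $C$ and the new $b^A$ depend on $(p,\Theta)$ only.

Let $\tilde\Theta=f(p,\Theta)$ with $f_{\Theta\Theta}=\gamma f_\Theta$ and $f_\Theta\ne0$. Then $f_\Theta\,\omega-\Delta\tilde\Theta$ is affine in the first derivatives. The transformed system is again consistent, so it has the form (3.8) with $\gamma=0$. We assume this from now on.

**The remaining terms.** On $\omega=0$, all expressions $d_Ad_B\Theta$ are affine in $\xi$. The part of $D\omega$ which is quadratic in $\xi$ is therefore $h^B\xi_B\wedge b^A_\Theta\wedge\xi_A$, and its vanishing gives $b^A_\Theta=0$. By (2.11), the $b^A$ may now be absorbed into $D$, so that $\omega=\Delta\Theta+C(p,\Theta)$.

At this stage, $D\omega$ depends only on the 1-jet and hence vanishes identically. By (2.12), its terms linear in $\xi$ are
$$h^0\big[C_\Theta\wedge\xi_0-2\Phi_{00}\wedge\xi_1\big]+h^1\big[2\Phi_{11}\wedge\xi_0+(C_\Theta-4\Phi_{01})\wedge\xi_1\big].$$
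Thus $C_\Theta=0$ and $\Phi=0$. What remains of $D\omega=0$ is $DC=0$, and we have arrived at (3.1). Together with §3.1, this proves the following.

**Theorem 1.** *For a two-form $\omega$ as in (2.1), with $n\ge3$, the following are locally equivalent.*

*(i) $\mathcal S_r$ is consistent for one $r\geq0$ with $n\ge2r+3$.*

*(ii) The torsion vanishes and, after a transformation $\Theta\to f(p,\Theta)$, $\omega\to f_\Theta\,\omega$, the two-form is given by (3.1) for a Lax differential.*

*(iii) $\mathcal S_r$ is in involution for every $r\geq0$ with $n\ge2r+2$.*

*Every torsion-free almost Grassmannian structure carries such systems. In the analytic case, one may take $C=0$, and the non-characteristic Cauchy problem has a unique solution. Its data are $n-2r$ arbitrary functions of $n+2r+1$ variables.*

The bound in (i) is sharp. For $n=2r+2$, the system is a single equation and is consistent for every frame.

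## 4 Integrability. The general solution

### 4.1 The Lax representation

Let $D$ be a Lax differential and let $\omega=\Delta\Theta$ have rank $2r$. Since $\omega$ is closed on the leaves of (2.9), its kernel is integrable. Hence, the linear system
$$v^i\big(X_{i0}+\mu X_{i1}+(\Gamma_i^1-\mu\Gamma_i^0)\,\partial_\mu\big)\psi=0,\qquad v\in\mathcal K,\tag{4.1}$$
evaluated at $h=(1,\mu)$, is compatible. In the flat case with $n=4$ and $r=1$, it is the Lax pair of [4, 5]. In general, it contains derivatives with respect to the spectral parameter.

### 4.2 Generating functions

In the rest of this section, all objects are holomorphic near a point $p_0$. Real analytic solutions are included by complexification. *Inner* now means holomorphic near the disc $|\mu|\le1$, and *outer* means holomorphic near $|\mu|\ge1$, including $\mu=\infty$. Forms of weight $-1$ near the unit circle still split uniquely.

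Choose functions $x^i$ vanishing at $p_0$ with $Dx^i=h^0e^i$ there. The set $x=0$ is transverse to the leaves of (2.9) for $|\mu|\le1$. On this set, take $h^0$, $\mu$ and $n$ coordinates centred at $p_0$, and extend them constantly along the leaves. This produces inner first integrals $\pi$ of weight 1 and $\lambda,\phi^i$ of weight 0. At $p_0$, they equal $h^0$, $\mu$ and $0$. The functions $(\lambda,\phi,x)$ are coordinates near $\{p_0\}\times\{|\mu|\le1\}$. In the flat case, $\pi=h^0$, $\lambda=\mu$ and $\phi^i=y^i-\mu x^i$.

A *generating function* is a function $G(\lambda,\phi,u,v)$, with $u,v\in\mathbb C^r$, which is holomorphic near $\{|\lambda|=1\}\times\{0\}$ and normalised by
$$G(\lambda,0,u,v)=G(\lambda,0,0,0)+u\cdot v+O(|u|^3+|v|^3).\tag{4.2}$$
For $\mathbb C^r$-valued functions $Q$ (inner) and $P$ (outer) of weight $-1$, we set
$$W=\pi^{-2}G(\lambda,\phi,\pi Q,\pi P),\qquad S_p[Q,P]=\frac1{2\pi\mathrm i}\oint_{|\mu|=1}W\big|_{h=(1,\mu)}\,d\mu.\tag{4.3}$$

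The functional $S_p$ is stationary precisely when $W_Q$ is inner and $W_P$ is outer. At $p_0$, these conditions hold for $Q=P=0$. By (4.2), the map which sends $(Q,P)$ to the inner part of $W_P$ and the outer part of $W_Q$ has the identity as its linearisation there. We apply the implicit function theorem in the Banach space of bounded holomorphic functions on a thin annulus. It yields a unique small stationary point, holomorphic in $p$.

Let $\Theta(p)$ be the stationary value. Laurent expansion gives
$$W=W_++W_-+\frac{\Theta}{h^0h^1},\tag{4.4}$$
with $W_+$ inner and $W_-$ outer. Since $\pi,\lambda,\phi$ are first integrals, $DW=W_Q\cdot DQ+W_P\cdot DP$. The uniqueness of the splitting (2.10) implies that $\alpha=W_Q\cdot DQ-DW_+$. By (2.13),
$$\Delta\Theta=\sum_{j=1}^r D(W_{Q^j})\wedge DQ^j,$$
and hence $(\Delta\Theta)^{r+1}=0$.

### 4.3 Completeness

Conversely, let $\omega=\Delta\Theta$ have rank $2r$ near $p_0$. After a constant change of basis, $\omega(p_0)=\sum_{j\le r} e^j\wedge e^{r+j}$. On the leaves, $\pi^2\omega$ is then a closed two-form of constant rank. In the leaf coordinates $x$, it depends holomorphically on the parameters $(\lambda,\phi)$. At $x=\phi=0$, it equals $\sum dx^j\wedge dx^{r+j}$ for every $\lambda$.

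We restrict it to the slice $x^{2r+1}=\dots=x^n=0$, apply Moser's proof of the Darboux theorem with the radial homotopy, and extend the resulting coordinates constantly along the kernel. Each step is holomorphic in the parameters and, by compactness, uniform on the disc. After division by $\pi$, we obtain inner functions $\tilde P,Q$ of weight $-1$. The same construction on the outer disc, with the indices $0$ and $1$ interchanged, gives outer functions $P,\tilde Q$ of weight $-1$. All four vanish at $p_0$ and satisfy
$$\omega=\sum_jD\tilde P^j\wedge DQ^j=\sum_jDP^j\wedge D\tilde Q^j,$$
$$D\tilde P^j=DP^j=e^j,\qquad DQ^j=D\tilde Q^j=e^{r+j}\qquad\text{at }p_0.\tag{4.5}$$

By (2.13) and the Poincaré lemma on the leaves, there are an inner $W_+$ and an outer $W_-$ of weight $-2$ such that
$$\alpha=\tilde P\cdot DQ-DW_+,\qquad \tilde\alpha=\tilde Q\cdot DP-DW_-.$$
If we define $W$ by (4.4), then
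$$DW=\tilde P\cdot DQ+\tilde Q\cdot DP.\tag{4.6}$$

By (4.5), the functions $\lambda,\phi,\pi Q,\pi P,x^{2r+1},\dots,x^n$ are coordinates near $\{p_0\}\times\{|\mu|=1\}$. Relation (4.6) shows that $\pi^2W$ does not depend on the last $\kappa$ of them. Hence, $W$ has the form (4.3), with $W_Q=\tilde P$ inner and $W_P=\tilde Q$ outer. The normalisation (4.2) follows from (4.5). Thus $(Q,P)$ is the stationary point and, by (4.4), $\Theta$ is the stationary value.

**Theorem 2.** *Let $D$ be a holomorphic Lax differential. For every generating function $G$, the stationary value of (4.3) satisfies $(\Delta\Theta)^{r+1}=0$. Every holomorphic germ $\Theta$ for which $\Delta\Theta$ has constant rank $2r$ is obtained in this way.*

The function $G$ has $n+2r+1$ arguments, in agreement with Theorem 1. For $r=0$, formula (4.3) is Penrose's contour integral. For $n=4$ and $r=1$, it gives all local analytic solutions of (1.1) with $\omega\ne0$ in terms of one function of seven variables.

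## 5 Finsler manifolds. Kähler geometry

### 5.1 Tangent bundles with curvature

Let $M$ be a connected manifold of dimension $n$. We consider a possibly nonlinear connection $N_i^l(x,y)$ on $TM$, or on $TM$ minus the zero section, which is torsion-free in the sense that $\partial_{y^k}N_i^l=\partial_{y^i}N_k^l$. We take
$$X_{i0}=\partial_{x^i}-N_i^l\partial_{y^l},\qquad X_{i1}=\partial_{y^i},\qquad e^i=dx^i,\qquad \omega=d_0d_1\Theta.\tag{5.1}$$
The form $\omega$ is the horizontal part of $d(\Theta_{y^i}dx^i)$ and is therefore globally defined. For a flat affine connection, it gives the system of [5]. In general,
$$d_1^2=0,\qquad d_0d_1+d_1d_0=0,\qquad d_0^2=R^l\partial_{y^l},$$
where the two-forms $R^l$ constitute the curvature. Hence, $T^l=(h^0)^3R^l$, and the torsion vanishes if and only if
$$R^l=\rho\wedge dx^l\tag{5.2}$$
for a one-form $\rho$.

If (5.2) holds, then $\Gamma^0=0$, $\Gamma^1=-(h^0)^2\rho$ and $\sigma^l=0$ solve (2.6). This is a Lax differential, because $D^2h^0=0$ forces $\Phi=0$. The relation $D^2h^1=0$ then gives
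$$d_0\rho=d_1\rho=0.\tag{5.3}$$
In (2.10), we find $\alpha=\xi_1/h^0$ exactly, so that $\Delta=d_0d_1$. By Theorem 1, for $n\geq 2r+3$, condition (5.2) is necessary and sufficient for consistency.

For a torsion-free affine connection, $\rho=P_{ij}y^jdx^i$, and $P_{ij}$ is symmetric by (5.3). Condition (5.2) then says that the projective Weyl tensor vanishes and the Ricci tensor is symmetric. By Weyl's theorem, the first of these properties is projective flatness when $n\ge3$.

For the canonical connection of a Finsler function $F$, we have $d_0F=0$ and use a Schur-type argument (cf. [17]). From $0=d_0^2F=\rho\wedge d_1F$, we obtain $\rho=KF\,d_1F$, where $K$ is homogeneous of degree zero in $y$. By (5.3), $d_1K\wedge d_1F=0$, and contraction with $y$ gives $d_1K=0$. Next, $d_0\rho=0$ becomes $dK\wedge d_1F=0$ for all $y$, so that $K$ is constant. Thus (5.2) is equivalent to
$$R^l=KF\,d_1F\wedge dx^l,\qquad K=\text{const},$$
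which is the standard characterisation of constant flag curvature $K$ [18].

### 5.2 Kähler geometry

Let $F$ have constant flag curvature $K$. On the domain $1+KF^2>0$, we set
$$\varrho=\sqrt{1+KF^2},\qquad IX_{i0}=\varrho X_{i1},\qquad I^2=-1.$$
Since $d_0\varrho=0$ and $\varrho\,d_1\varrho=\rho$, the vector fields $X_{i0}-\mathrm i\varrho X_{i1}$ commute. Hence, $I$ is a complex structure. For Riemannian space forms, structures of this kind are known [19].

Every pseudo-Kähler form for $I$ is locally given by $\Omega=d(df\circ I)$ for some potential $f$. By (5.2), its horizontal part is
$$\Omega^h=\varrho\,d_0d_1f+d_1\varrho\wedge d_0f.$$
We write $f=\varrho\Theta$ and use $d_0d_1\varrho=-d_1d_0\varrho=0$. The first-order terms cancel, leaving
$$\Omega^h=\varrho^2\,d_0d_1\Theta.$$
The constraint $(\Omega\wedge\Omega)^h=0$ of [5] is therefore exactly the system $\omega^2=0$ for (5.1). We summarise as follows.

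**Theorem 3.** *Let $n\ge2r+3$. The system $\mathcal S_r$ defined by (5.1) is consistent if and only if (5.2) holds, and it is then in involution. In particular:*

*(i) for a torsion-free affine connection, it is consistent if and only if the connection is projectively flat with symmetric Ricci tensor;*

*(ii) for a Finsler metric, it is consistent if and only if the flag curvature is constant.*

*In case (ii), on the domain $1+KF^2>0$, the pseudo-Kähler forms whose horizontal part has rank $2r$ are locally the non-degenerate forms with potential $\sqrt{1+KF^2}\,\Theta$, where $\Theta$ solves $\mathcal S_r$.*

For $K=0$ and a flat Riemannian metric, $I$ is the complex structure $z^i=x^i+\mathrm iy^i$ of [5]. For $K\ne0$, the Lax system (4.1) acquires the term $-v^i\rho_i\,\partial_\mu$. Thus the Kählerian TED system is globally defined and consistent on the tangent bundle of a round sphere, although the sphere admits no affine structure.
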